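# Minimax estimation of high-dimensional nonlinear Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating a sparse nonlinear Hawkes network from one trajectory. With $K$ nodes, observation time $T$, in-degree $s$ and kernels of smoothness $\beta>1/2$, the $L_1$ rate for one node is
$$s\Big(T^{-\beta/(2\beta+1)}+\sqrt{\log(eK/s)/T}\Big).$$
This holds up to constants, whenever the rate is small, for a class of links containing the sigmoid, softplus and linear ones. A posterior that adapts to $\beta$ attains it. For the ReLU link the same rate holds for fixed $s$, and exponential dependence on $s$ is unavoidable. We also find the optimal observation time for exact graph recovery. No eigenvalue, mixing or weak-interaction hypothesis is made. The main tool is a dimension-free lower bound on the variance of linear statistics of a nonlinear Hawkes process.

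## 1. Introduction

Sulem, Rivoirard and Rousseau [15] proved posterior contraction for nonlinear Hawkes processes of fixed dimension, extending the linear theory of [5]. They asked for a high-dimensional theory and for the minimax rate. For the ReLU link they needed the reciprocal of the intensity to be integrable on the set where the intensity is positive, a condition they expected often to fail.

**Best previous results.**

- Rousseau, Rivoirard and Sulem [14] treat high-dimensional *linear* processes. Their $L_1$ rate loses a factor $e^{C\bar s}(\log T+\log K)$, where $\bar s\ge s$ is the model size allowed by the prior. It requires $\bar s\lesssim\log T$ and $\log K=o(\sqrt T)$. They describe the best achievable rate as open, and ask whether the exponential dependence on $s$ is real.
- Hansen, Reynaud-Bouret and Rivoirard [6] prove Lasso oracle inequalities under a lower bound on a Gram matrix, which they verify in fixed dimension.
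- Cai, Zhang and Guan [4] allow inhibition in high dimension. They assume bounded intensities and a contraction condition on the absolute kernels. Their concentration bounds need $\log K\lesssim T^{1/5}$.
- For graph recovery in excitatory networks of bounded degree, Mossel and Sridhar [12] need $T=\operatorname{polylog}K$, and allow time-varying parameters. Linkerhägner et al. [9] obtain $T\asymp\log K$ for linear processes with a known exponential kernel shape, fixed in-degree and sufficiently weak interactions. They leave the optimal dependence on the other parameters open.
- Minimax bounds for one linear node go back to [13].

**What is new.** Theorem 1 gives matching upper and lower bounds in all three of $T$, $K$ and $s$, with no logarithmic gap, for nonlinear links. It allows $s$ to grow polynomially in $T$ and, for bounded $s$, allows $\log K$ of order $T$. It answers the question of [14]: the exponential factor is an artifact for linear processes, but it is necessary for ReLU processes with inhibition. It also shows that the ReLU condition of [15] is not needed for optimal estimation.

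Theorem 2 gives the optimal time for graph recovery, including its dependence on degree and edge strength. Theorem 3 shows that, for bounded degree, time $O(\log K)$ suffices even when the links are unknown.

## 2. Setting and results

Normalise the memory length to $1$. We observe $N=(N^1,\dots,N^K)$ on $[-1,T]$, with $K\ge2$ and $T\ge4$, and call its points *spikes*. After time $0$ the components have no common spikes and have predictable intensities
$$\lambda^k_t=\phi_k\big(\nu_k+(h_{\cdot k}\star N)_t\big),\qquad (g\star N)_t=\sum_l\int_{[t-1,t)}g_l(t-u)\,dN^l_u .$$
Node $l$ is a *parent* of $k$ if $h_{lk}\ne0$.

For a vector of functions put $\|g\|_r^r=\sum_l\int|g_l|^r$ and $S(g)=\{l:g_l\ne0\}$. For $f=(\nu,h)$ put $\|f\|_1=|\nu|+\|h\|_1$. The $\ell_r$ operator norm of a matrix is $\|\cdot\|_{r\to r}$, so $\|\cdot\|_{1\to1}$ is the largest absolute column sum.

Fix $B\ge1$ and $\rho\in(0,1)$. The standing assumptions are:

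- **(A1)** Each $\phi_k\ge0$ is nondecreasing and $B$-Lipschitz, $|\nu_k|\le B$, and $\sum_l|h_{lk}(x)|\le B$ for all $k,x$.
- **(A2)** $\phi_k(x)\le B+\gamma_kx_+$ with $\gamma_k\in[0,B]$, and $G=(\gamma_k\|h_{lk}^+\|_1)_{l,k}$ satisfies $\|G^n\|_{1\to1}\le B\rho^n$ for all $n$.
- **(A3)** Either $N$ is stationary, or $\max_lE\exp(N^l[-1,0]/B)\le2$.

For bounded links one takes $\gamma_k=0$, so the total interaction strength can be any constant. For fixed $K$, (A2) is the usual spectral radius condition.

We consider three cases.

- **Case I.** For all $k$, $\log\phi_k$ is $B$-Lipschitz and $\phi_k'(x)\ge B^{-1}e^{-B|x|}$ a.e.
- **Case II.** Case I holds and there are no hubs: $\sum_k|h_{lk}(x)|\le B$ for all $l,x$.
- **Case III.** Every node has at most $\bar s$ parents, and for all $k$, $\phi_k'\ge1/B$ a.e. on
$$\big[\nu_k-\max_l\|h_{lk}^-\|_\infty-1/B,\ \ \nu_k+\max_l\|h_{lk}^+\|_\infty+1/B\big].$$

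Case I contains the sigmoid and softplus links. It also contains linear processes with $h\ge0$ and $\nu_k\ge a>0$: extend the identity below $a$ by $ae^{(x-a)/a}$. The link condition in Case III is the local invertibility assumption of [15]. It covers ReLU and clipped exponential links.

Let $e_1=1$ and $e_j(x)=\sqrt2\cos(\pi(j-1)x)$ for $j\ge2$. For $\beta>1/2$ and $L>0$, define the Sobolev ball
$$\mathcal S=\Big\{\sum_j\theta_je_j:\ \sum_jj^{2\beta}\theta_j^2\le L^2\Big\}.$$
Unless stated otherwise, positive constants $c,C$ depend only on $B,\rho,\beta,L$.

### The posterior

Fix a node $k$. Write $f^0=(\nu^0,h^0)=(\nu_k,h_{\cdot k})$ and $Y_t(f)=\nu+(h\star N)_t$.

If $\log\phi_k$ is $B$-Lipschitz, put $\psi=\phi_k$ and $N^*=N^k$. Otherwise, as for ReLU, put $\psi=1+\phi_k$ and let $N^*$ be $N^k$ plus an independent simulated Poisson process of rate $1$. This is analogous to the mixing device of Yang and Barron [17].

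Either way, $N^*$ has intensity $\psi(Y_t(f^0))$ in the joint filtration $(\mathcal F_t)$, and both $\psi$ and $\log\psi$ are $B$-Lipschitz. Set
$$\mathcal L_T(f)=\int_0^T\log\psi(Y_t(f))\,dN^*_t-\int_0^T\psi(Y_t(f))\,dt,\qquad d\Pi(f\mid N)\propto e^{\mathcal L_T(f)}d\Pi(f).$$
When $N^*=N^k$, this is the ordinary posterior for node $k$ under a prior independent across nodes.

Priors are supported on
$$\mathcal A=\{f:\ |\nu|\le2B,\ \max_l\|h_l\|_\infty\le2B,\ \|h\|_1\le2B,\ |S(h)|\le\bar s\}.$$
Proposition 10 treats general priors. For sharp rates we use the following one. Consider those $f\in\mathcal A$ with $\nu=z_0/\sqrt T$ and $h_l=T^{-1/2}\sum_jz_{lj}e_j$, where the $z$'s are integers and finitely many are nonzero. With $S=S(h)$, define
$$\operatorname{pen}(f)=2\log(1+|z_0|)+2|S|\log\frac{eK}{|S|}+\sum_{l\in S}\kappa(z_l),$$
$$\kappa(z)=\min_{J\in\mathbb N,\,J\ge1}\Big\{5J+\sum_{j:z_j\ne0}2\log\big((1+|z_j|)\max(1,j/J)\big)\Big\}.$$
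The middle term of $\operatorname{pen}$ is $0$ if $S=\emptyset$. Take $\Pi(f)\propto e^{-4\operatorname{pen}(f)}$. This prior does not depend on $\beta$ or $L$.

**Theorem 1 (minimax rate).** Let $1\le s<K$ and $s\le\bar s\le K$, and put
$$\varepsilon^2=T^{-2\beta/(2\beta+1)}+\frac{\log(eK/s)}T .$$
Assume $s\varepsilon\le c_0$ for a small constant $c_0$. Suppose node $k$ has at most $s$ parents, with kernels in $\mathcal S$.

**(a)** In Case I, $E\int\|f-f^0\|_1^2\,d\Pi(f\mid N)\le C\bar s\,s\,\varepsilon^2$.

**(b)** In Case II, $E\int\|h-h^0\|_2^2\,d\Pi(f\mid N)\le Cs\varepsilon^2$, even for $\bar s=K$.

**(c)** In Case III, $E\int\|f-f^0\|_1^2\,d\Pi(f\mid N)\le e^{C\bar s}\varepsilon^2$.

**(d)** Fix $|\nu^\circ|\le B$ and $\eta>0$ with $\min_l\phi_l(\nu^\circ)\ge\eta$. Consider the stationary networks in which:

- all nodes other than $k$ have baseline $\nu^\circ$ and no parents;
- node $k$ has no self-loop and at most $s$ parents, with nonnegative kernels in $\mathcal S$;
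- $|\nu_k-\nu^\circ|+\sum_l\|h_{lk}\|_\infty\le\eta$.

Over these networks, with $c_0,c$ also depending on $\eta$,
$$\inf_{\hat h}\sup E\|\hat h-h^0\|_1\ge cs\varepsilon,\qquad\inf_{\hat h}\sup E\|\hat h-h^0\|_2^2\ge cs\varepsilon^2 .$$

**(e)** For ReLU links in Case III, with $B\ge5$, $L\ge1/2$ and $s\ge9$, the minimax $L_1$ risk is at least $c$ whenever $T\le ce^{cs}$.

The networks in (d) are arbitrarily small perturbations of the empty network, so (d) applies to the classes in (a)–(c). For instance, take $\nu^\circ=0$ in Cases I and II, and $\nu^\circ=1$ for linear or ReLU processes with $B\ge3$.

Thus (a) is sharp when $\bar s\asymp s$, (b) is sharp and adapts to both $s$ and $\beta$, and (c) is sharp for fixed $\bar s$. The posterior mean inherits the upper bounds by convexity. In (a) and (b), the rest of the network need be neither sparse nor smooth. Remark 9 shows that (a) and (b) also hold under the model hypotheses of [14].

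For the next two theorems, suppose that every node has at most $s$ parents, all kernels lie in $\mathcal S$, and every nonzero kernel has $\|h_{lk}\|_1\ge\tau$. Take $\bar s=s$.

**Theorem 2 (graph recovery).** Put $\Delta=s$ in Case I and $\Delta=1$ in Case II. Let $K\ge K_0(s,\tau,B,\rho,\beta,L)$.

**(a)** If $T\ge C\Delta\tau^{-2}\log K$, some estimator recovers the whole graph with probability at least $1-3K^{-2}$.

**(b)** Let $B\ge3$, $s\ge2$ and $s\tau\le c$. If $T\le c\Delta\tau^{-2}\log K$, every estimator fails with probability at least $1/4$ on some linear network in the class.

**Theorem 3 (unknown links).** In Case III, an estimator that does not use the links recovers the whole graph with probability at least $1-2K^{-2}$ once $T\ge C(s,\tau,B,\rho,\beta,L)\log K$.

## 3. A dimension-free variance inequality

This section uses neither stability nor monotonicity.

**Theorem 4.** Let $N$ have a fixed finite configuration on $[-1,0]$ and, on $(0,1)$, intensities
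$$\tilde\lambda^k_u=p_k(u)\,\phi_k\big(\nu_k+(h_{\cdot k}\star N)_u\big).$$
Here $p_k(u)\in[0,1]$ is deterministic, $\phi_k\ge0$ is $B$-Lipschitz, and the kernels are bounded. Put $H(x)=(B|h_{lk}(x)|)_{l,k}$ and $\eta_r=\sup_x\|H(x)\|_{r\to r}$.

For every bounded $g$ there is $q$, depending only on $g$ and $H$, such that $0\le q_l\le|g_l|$ and
$$\operatorname{Var}\big((g\star N)_1\big)\ge\sum_l\int_0^1q_l(x)^2\,E\tilde\lambda^l_{1-x}\,dx,\qquad\|g\|_r\le e^{2\eta_r}\|q\|_r\quad(r=1,2).$$

In particular, by conditioning on the past, a stationary process with all mean rates at least $\mu$ satisfies
$$\operatorname{Var}\big((g\star N)_t\big)\ge\mu\max\Big\{e^{-4\eta_2}\|g\|_2^2,\ e^{-4\eta_1}\|g\|_1^2/|S(g)|\Big\}.$$
This bounds the Gram form from below with no dependence on $K$.

The proof uses the Poisson embedding of [2]. Volterra bounds on the effect of one added spike are familiar from normal approximation [16, 11]. Here we invert such a bound to obtain a lower bound.

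*Proof.* Let $Q$ be a unit Poisson measure on $\{1,\dots,K\}\times(0,1)\times(0,\infty)$. Construct $N$ by accepting an atom $(l,u,z)$ when $z\le\tilde\lambda^l_u$. The total count is dominated by a linear birth process with immigration, so all moments below are finite.

Let $N'$ be driven by the same $Q$, with one extra spike of node $l$ forced at time $u$. Write $E_u$ for expectation given $Q$ up to time $u$. For $v>u$, put $a_m(v)=E_u|\tilde\lambda'^m_v-\tilde\lambda^m_v|$. After time $u$, the spikes at which $N'^m$ and $N^m$ disagree have intensity $|\tilde\lambda'^m-\tilde\lambda^m|$. The Lipschitz property therefore gives
$$a_m(v)\le H_{lm}(v-u)+\sum_j\int_u^va_j(v')H_{jm}(v-v')\,dv'.$$
Iterating, $a_m(v)\le R_{lm}(v-u)$, where $R=\sum_{n\ge1}H^{*n}$ is the sum of the matrix convolution powers. Note that $\|R(x)\|_{r\to r}\le\eta_re^{\eta_rx}$. Define, componentwise,
$$q=\big(|g|-R*|g|\big)_+ .$$
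Let $X=(g\star N)_1$ and $D_{l,u}X=(g\star N')_1-X$. Then
$$\big|E_uD_{l,u}X-g_l(1-u)\big|\le(R*|g|)_l(1-u).\tag{1}$$

Put $\sigma_l(u)=\operatorname{sign}(g_l(1-u))\,q_l(1-u)$ and
$$M=\sum_l\int_0^1\sigma_l(u)\,(dN^l_u-\tilde\lambda^l_u\,du).$$
We use Mecke's formula $E\sum_{y\in Q}F(y,Q)=\int EF(y,Q+\delta_y)\,dy$ [8, Theorem 4.1]. Adding an atom at time $u$ does not change $\tilde\lambda_u$. Together with (1), this gives
$$E[XM]=\sum_l\int_0^1\sigma_l(u)\,E\big[\tilde\lambda^l_u\,E_uD_{l,u}X\big]\,du\ \ge\ \sum_l\int_0^1\sigma_l(u)^2E\tilde\lambda^l_u\,du=EM^2.$$
Since $EM=0$, Cauchy–Schwarz yields $\operatorname{Var}X\ge EM^2$. This is the first claim.

For the second, take $\ell_r$ norms in $|g|\le q+R*|g|$:
$$|g(x)|_r\le|q(x)|_r+\int_0^x\eta_re^{\eta_r(x-y)}|g(y)|_r\,dy.$$
The convolution powers of $\eta e^{\eta x}$ sum to $\eta e^{2\eta x}$. Iteration and Young's inequality give
$$\|g\|_r\le\Big(1+\int_0^1\eta_re^{2\eta_rx}dx\Big)\|q\|_r\le e^{2\eta_r}\|q\|_r.\qquad\square$$

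## 4. From one window to the whole trajectory

We use two standard facts about point processes; see [7]. For predictable $p\ge0$ with $p\lambda$ locally integrable,
$$\prod_{\text{spikes }(l,u)}p_l(u)\ \exp\Big(\sum_l\int(1-p_l)\lambda^l\,du\Big)\tag{2}$$
is a nonnegative supermartingale. For deterministic $p\le1$, it is the density of the law with intensities $p_l\lambda^l$.

For a vector $w$ of functions on $\mathbb R$, define
$$(\mathcal Gw)_l(u)=\sum_m\gamma_m\int_0^1h^+_{lm}(x)\,w_m(u+x)\,dx.$$
By (A2), $\mathcal G^n$ has norm at most $B\rho^n$, both for $\|w\|_1$ and for $\sum_l\|w_l\|_\infty$. Also $|(\mathcal Gw)_l(u)|\le B^2\|w\|_1$. With $\Lambda=B+B^2$, we have $\lambda^m\le\Lambda+\gamma_m\,h^+_{\cdot m}\star N$. Hence, for $w\ge0$ and $0\le a<t$,
$$\sum_m\int_a^tw_m\lambda^m\,du\le\Lambda\|w\|_1+\sum_l\int_{[a-1,t)}(\mathcal Gw)_l\,dN^l.\tag{3}$$

**Lemma 5 (counts).** For every $l$ and every bounded interval $I\subset[-1,\infty)$, $Ee^{cN^l(I)}\le Ce^{C|I|}$. Consequently $E\,N^l[t-1,t)^2\le C$ for $t\ge0$, and there is a constant $\bar\mu$ such that
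$$\Omega=\{\max_lN^l[-1,T]\le\bar\mu T\}\quad\text{satisfies}\quad P(\Omega^c)\le Ke^{-T}.$$

*Proof.* Let $\zeta=2/(1+\rho)$, so that $\zeta>1>\zeta\rho$. Choose $a_0\in(0,1/B]$ with $e^x-1\le\zeta x$ on $[0,a_0]$, and put $\theta=(1-\zeta\rho)a_0/B$.

First let $I\subset(0,\infty)$. Let $v$ equal $\theta1_I$ in coordinate $l$ and $0$ elsewhere, and put $w=\sum_{n\ge0}(\zeta\mathcal G)^nv$. Then $w-\zeta\mathcal Gw=v$, $\sum_m\|w_m\|_\infty\le a_0$ and $\|w\|_1\le a_0|I|$. Apply (2) with $p=e^w$, and then (3):
$$E\big[e^{\theta N^l(I)}\mid\mathcal F_0\big]\le\exp\Big(2\Lambda a_0|I|+\sum_m\int_{[-1,0]}w_m\,dN^m\Big).\tag{4}$$

Under the moment condition in (A3), convexity bounds the expectation of (4) by $2e^{C|I|}$. Intervals meeting $[-1,0]$ are handled by Cauchy–Schwarz.

In the stationary case, replace $I$ by $I+n$. Then $w\le a_0(\zeta\rho)^n$ on $[-1,0]$. Stationarity, (4) and dominated convergence give $E[e^{\theta N^l(I)}\wedge A]\le e^{2\Lambda a_0|I|}$ for every $A$. Let $A\to\infty$.

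The bound on $P(\Omega^c)$ follows from Markov's inequality and a union bound. ∎

On $\Omega$, Fubini's theorem gives, for every $g$,
$$\int_0^T(|g|\star N)_t\,dt\le\bar\mu T\|g\|_1.\tag{5}$$

The next lemma turns a weight on spikes into a change of intensities. The new process still has the form required by Theorem 4.

**Lemma 6 (thinning).** Let $\omega\in\{1,2\}$, let $\alpha_l:(0,\omega)\to[0,1]$ be deterministic, and put $D=\|1-\alpha\|_1$. For each $t\in[2,T]$ there are deterministic $p_l$ on $W=(t-\omega,t)$ and an $\mathcal F_{t-\omega}$-measurable $V_t\ge0$ with the following properties.

1. $e^{-CD}\alpha_l(t-u)\le p_l(u)\le\alpha_l(t-u)$.
2. $\int_2^TV_t\,dt\le CDT$ on $\Omega$.
3. Let $\tilde E_t$ be expectation, given $\mathcal F_{t-\omega}$, under intensities $p_l\lambda^l$ on $W$. For every nonnegative function $F$ of the path before $t$,
$$E\Big[F\prod_{\text{spikes }(l,u),\ u\in W}\alpha_l(t-u)\ \Big|\ \mathcal F_{t-\omega}\Big]\ge e^{-CD-V_t}\,\tilde E_tF.$$

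*Proof.* Put $v_l(u)=(1-\alpha_l(t-u))1_W(u)$ and $w=\sum_{n\ge1}\mathcal G^nv$. Then $w=\mathcal G(v+w)$, $\|w\|_1\le CD$, and $w\le CD$ pointwise. Set
$$p_l(u)=\alpha_l(t-u)e^{-w_l(u)},\qquad V_t=\sum_l\int_{[t-\omega-1,\,t-\omega]}w_l\,dN^l.$$
Property 1 is immediate. Property 2 follows by Fubini, because $w_l(u)$ depends on $t$ only through $t-u$.

Since $1-p\le v+w$ on $W$, (3) gives
$$\sum_l\int_W(1-p_l)\lambda^l\,du\le CD+V_t+\sum_l\int_Ww_l\,dN^l.$$
The last term cancels the factors $e^{-w_l(u)}$ in the density (2). That density is therefore at most $e^{CD+V_t}\prod\alpha_l(t-u)$, which proves property 3. ∎

We combine windows as follows. Suppose $U_t\in[0,1]$ is adapted and $E[U_t\mid\mathcal F_{t-\omega}]\ge m_t\ge0$, where $m_t$ is $\mathcal F_{t-\omega}$-measurable and $\omega\in\{1,2\}$. Then
$$\int_2^Tm_t\,dt\ge A\ \text{ on }\Omega\quad\Longrightarrow\quad E\Big[1_\Omega\exp\Big(-\tfrac12\int_2^TU_t\,dt\Big)\Big]\le e^{-A/6}.\tag{6}$$
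Indeed, $e^{-U/2}\le1-U/3$ on $[0,1]$. Successive conditioning gives $E\exp\sum_t(m_t/3-U_t/2)\le1$, where $t$ runs over $(x+\omega\mathbb Z)\cap[2,T]$. Averaging over $x\in[0,\omega)$ with Jensen's inequality gives $E\exp\big(\omega^{-1}\int_2^T(m_t/3-U_t/2)\,dt\big)\le1$, and (6) follows.

For links with flat parts we use isolated spikes, as in [15], but we isolate them only within a small set of nodes.

**Lemma 7 (isolated spikes).** In Case III, let $|S|\le2\bar s+1$. There are $\mathcal F_{t-2}$-measurable $m^0_t$ and $m^l_t$, $l\in S$, whose integrals over $[2,T]$ are at least $e^{-C\bar s}T$ on $\Omega$, such that, given $\mathcal F_{t-2}$:

1. With probability at least $m^0_t$, $S$ has no spike in $[t-1,t)$.
2. For each Borel $I\subset(0,1)$, with probability at least $m^l_t|I|$, $S$ has exactly one spike in $[t-1,t)$, and it is a spike of $l$ at a time in $t-I$.

*Proof.* Use Lemma 6 with $\omega=2$, and with $\alpha_m=1$ unless specified. For part 1, set $\alpha_m=0$ on $S$.

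For part 2, set $\alpha_l=1_{(0,1)}$, and $\alpha_m=0$ for every other node that is in $S$ or is a parent of $l$. Case III implies $\phi_l(\nu_l)\ge B^{-2}$. Under the thinned law, the intensity of $l$ on $(t-1,t)$ is therefore at least $e^{-C\bar s}$ until its first spike. It is at most $C$ until its second spike. So the event in part 2 has thinned probability at least $e^{-C\bar s}|I|$.

In both parts $D\le C\bar s$, so we may take $m_t=e^{-C\bar s-V_t}$. Jensen's inequality in $t$ bounds its integral from below. ∎

## 5. The likelihood ratio bound

For $f\in\mathcal A$ write $(b,g)=f-f^0$ and $\mathcal L(f)=\mathcal L_T(f)-\mathcal L_T(f^0)$. With $C_0$ a large constant, define
$$d(f)^2=\begin{cases}\|f-f^0\|_1^2/\bar s&\text{in Case I,}\\ \|g\|_2^2&\text{in Case II,}\\ e^{-C_0\bar s}\|f-f^0\|_1^2&\text{in Case III.}\end{cases}$$

**Theorem 8.** If $|S(h^0)|\le\bar s$, then for every $f\in\mathcal A$,
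$$E\big[1_\Omega\,e^{\mathcal L(f)/4}\big]\le e^{-cT\,d(f)^2}.$$

*Proof.* Put
$$\Xi_t=\Big(\sqrt{\psi(Y_t(f))}-\sqrt{\psi(Y_t(f^0))}\Big)^2,\qquad U_t=\Xi_t\wedge1,\qquad\mathcal H=\int_0^T\Xi_t\,dt.$$
Apply (2) to $N^*$, with $p$ the square root of the intensity ratio. This gives $Ee^{\mathcal L(f)/2+\mathcal H/2}\le1$. By Cauchy–Schwarz it suffices to prove
$$E\big[1_\Omega e^{-\mathcal H/2}\big]\le e^{-cT\,d(f)^2}.\tag{7}$$

*Cases I and II, step 1: one window.* Let $X_t=b+(g\star N)_t$ and $Z_t=((|h|+|h^0|)\star N)_t$. Each of $|X_t|$, $|Y_t(f)|$ and $|Y_t(f^0)|$ is at most $3B+Z_t$. Also $(\sqrt\psi)'(x)\ge ce^{-C|x|}$. Hence, for a constant $C_1$,
$$U_t\ge cX_t^2e^{-C_1Z_t}.\tag{8}$$
Here $c$ is small enough that the right side never exceeds $1$.

Apply Lemma 6 with $\omega=1$ and $\alpha_l=\exp(-C_1(|h_l|+|h^0_l|))$. Then $D\le C$, $p_l\ge c$, and the product over spikes equals $e^{-C_1Z_t}$ a.s. Apply Theorem 4 under the thinned law:
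$$E[U_t\mid\mathcal F_{t-1}]\ge ce^{-V_t}\tilde E_tX_t^2\ge ce^{-V_t}\sum_l\int_0^1q_l(x)^2\,\tilde E_t\lambda^l_{t-x}\,dx.\tag{9}$$
The function $q$ is deterministic and does not depend on $t$.

*Step 2: averaging over time.* For $x\in(0,1)$, let $y_l(t,x)=\tilde E_t(|h_{\cdot l}|\star N)_{t-1+x}$. Integrating the lower bound on $\phi_l'$ gives $\phi_l(v)\ge B^{-2}e^{-B|v|}$. By Jensen's inequality,
$$\tilde E_t\lambda^l_{t-1+x}\ge ce^{-By_l(t,x)}.$$
Separate the spikes up to time $t-1$ from the later ones. Bounding the contribution of the former by its full observed counterpart gives
$$y_l(t,x)\le(|h_{\cdot l}|\star N)_{t-1+x}+\sum_m\int_0^x|h_{ml}(x-v)|\big(\Lambda+By_m(t,v)\big)\,dv.$$
Let $\bar y(x)$ be the maximum over $l$ of the average of $y_l(t,x)$ over $t\in[2,T]$. On $\Omega$, (5) and (A1) give $\bar y(x)\le C+B^2\int_0^x\bar y$. So $\bar y\le C$ by Gronwall's lemma.

The right side of (9) is at least
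$$m_t=c\sum_l\int_0^1q_l(x)^2\,e^{-V_t-By_l(t,1-x)}\,dx.$$
Jensen's inequality in $t$ shows that $\int_2^Tm_t\,dt\ge cT\|q\|_2^2$ on $\Omega$. By (6),
$$E\big[1_\Omega e^{-\mathcal H/2}\big]\le e^{-cT\|q\|_2^2}.\tag{10}$$

*Step 3: from $q$ to $f-f^0$.* In Case II, the row and column sums of $H(x)$ are at most $B^2$. Thus $\eta_2\le B^2$ and $\|g\|_2\le C\|q\|_2$, which proves (7).

In Case I, $\eta_1\le B^2$ and $|S(q)|\le2\bar s$. Therefore
$$\|g\|_1^2\le C\|q\|_1^2\le2C\bar s\,\|q\|_2^2.$$
This proves (7) when $|b|\le8\bar\mu\|g\|_1$.

Suppose instead that $|b|>8\bar\mu\|g\|_1$. On $\Omega$, (5) shows that $|X_t|\ge|b|/2$ outside a set of times of measure at most $T/4$. It also shows that $Z_t\le C$ outside another such set. By (8), $\mathcal H\ge cTb^2$ on $\Omega$, and (7) follows again.

*Case III.* Apply Lemma 7 with $S=S(h)\cup S(h^0)$. On its two events, $Y_t(f^0)$ equals $\nu^0$ and $\nu^0+h^0_l(x)$ respectively, where $x$ is the lag of the spike. At such a point $y$, monotonicity and Case III give
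$$|\psi(y+v)-\psi(y)|\ge B^{-1}\min(|v|,1/B).$$
All the arguments involved are bounded. So $U_t\ge cb^2$ on the first event and $U_t\ge c(b+g_l(x))^2$ on the second. By (6),
$$E\big[1_\Omega e^{-\mathcal H/2}\big]\le\exp(-e^{-C\bar s}TA^2),\qquad A=\max\big(|b|,\max_{l\in S}\|b+g_l\|_2\big).$$
Finally, $\|f-f^0\|_1\le(1+4\bar s)A$. ∎

**Remark 9 (the hypotheses of [14]).** For linear processes, with $\gamma_k=1$, the pointwise bounds on sums of kernels can be replaced by $|h_{lk}|\le B$ together with row and column sums of $G$ at most $B$. With this change, the model hypotheses of [14] are covered for every $s$.

Indeed, in Cases I and II the pointwise bounds served only to bound $\tilde E_tX_t^2$ from below. Instead, let $\Gamma$ solve the linear Volterra equation $\Gamma-\mathcal G(p\Gamma1_W)=g(t-\cdot)$ on $W$. Then
$$X_t-\sum_l\int_W\Gamma_l\,(dN^l-p_l\lambda^l\,du)$$
is $\mathcal F_{t-1}$-measurable. Since $p_l\lambda^l\ge c$,
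$$\tilde E_tX_t^2\ge c\|\Gamma\|_2^2\ge c(1+\|G\|_{2\to2})^{-2}\|g\|_2^2.$$
So (10) holds with $g$ in place of $q$, and the remaining arguments are unchanged.

## 6. Proof of Theorem 1(a)–(c)

Let $\mathcal K(f)=-E\mathcal L(f)$. For $u,v>0$ we have $u\log(u/v)-u+v\le(u-v)\log(u/v)$. As $\psi$ and $\log\psi$ are $B$-Lipschitz,
$$0\le\mathcal K(f)\le B^2E\int_0^T\big(Y_t(f)-Y_t(f^0)\big)^2dt.\tag{11}$$
If $f\le f'$ componentwise, monotonicity of $\psi$ and (5) give
$$\mathcal L(f)\le\mathcal L(f')+CT\|f'-f\|_1\quad\text{on }\Omega.\tag{12}$$

The next argument follows the approach of Barron–Cover [1] and Zhang [18].

**Proposition 10 (general priors).** Assume $|S(h^0)|\le\bar s$. Let $\Pi$ be a prior on $\mathcal A$ carried by countably many disjoint cells $\mathcal C_i$. Suppose there are $f_i\in\mathcal A$ with $f\le f_i$ and $\|f_i-f\|_1\le1/T$ for all $f\in\mathcal C_i$. Put $\Sigma=\sum_i\Pi(\mathcal C_i)^{1/4}$. Then, for every probability measure $\mathsf Q$ on $\mathcal A$,
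$$E\Big[1_\Omega\int d(f)^2\,d\Pi(f\mid N)\Big]\le\frac CT\Big(1+\log\Sigma+\int\mathcal K\,d\mathsf Q+\mathrm{KL}(\mathsf Q\,\|\,\Pi)\Big).$$

*Proof.* Let $\mathcal D=\int e^{\mathcal L}d\Pi$ and $P_i=\Pi(\mathcal C_i\mid N)$. Take $c$ from Theorem 8. On $\Omega$, Jensen's inequality, $P_i\le P_i^{1/4}$ and (12) give
$$cT\sum_iP_i\,d(f_i)^2\le\log\sum_iP_i^{1/4}e^{cTd(f_i)^2}\le C-\tfrac14\log\mathcal D+\log\mathcal W,$$
where $\mathcal W=\sum_i\Pi(\mathcal C_i)^{1/4}e^{\mathcal L(f_i)/4+cTd(f_i)^2}$.

By Theorem 8, $E[1_\Omega\mathcal W]\le\Sigma$. Also $\Sigma\ge1$ and $\log\mathcal W\le\log\Sigma+\mathcal W/\Sigma$.

Next, $-1_\Omega\log\mathcal D\le\mathcal D-\log\mathcal D$ and $E\mathcal D\le1$. Jensen's inequality gives $-E\log\mathcal D\le\int\mathcal K\,d\mathsf Q+\mathrm{KL}(\mathsf Q\|\Pi)$.

Finally, $d(f)^2\le2d(f_i)^2+C/T$ on $\mathcal C_i$. ∎

We apply this to the prior of Section 2, with singleton cells. Since $\sum_{z\ne0}(1+|z|)^{-2}<2$,
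$$\sum_ze^{-\kappa(z)}\le\sum_{J\ge1}e^{-5J}\,3^J\prod_{j>J}\big(1+2J^2/j^2\big)\le\sum_{J\ge1}e^{-J}<1.$$
Hence
$$1\le\sum_fe^{-4\operatorname{pen}(f)}\le\sum_fe^{-\operatorname{pen}(f)}\le3\sum_{n=0}^K\binom Kn(eK/n)^{-2n}\le5.$$
So $\Sigma\le5$ and $-\log\Pi(f)\le4\operatorname{pen}(f)+\log5$.

All losses are bounded on $\mathcal A$. Moreover $\log K\le s\log(eK/s)\le c_0^2T$, so $P(\Omega^c)\le e^{-T/2}\le C\varepsilon^2$. It therefore suffices to find one $f^*$ in the support of $\Pi$ with
$$\mathcal K(f^*)+\operatorname{pen}(f^*)\le CsT\varepsilon^2.\tag{13}$$

The parents of $k$ may be strongly correlated, so deterministic approximation errors could add up and lose a factor $s$. We avoid this by unbiased random rounding, in the spirit of Maurey's empirical method.

Write $h^0_l=\sum_j\theta_{lj}e_j$. Round $\sqrt T\nu^0$ and each $\sqrt T\theta_{lj}$ to an adjacent integer, independently and without bias. Call the results $z_0$ and $z_{lj}$, the resulting parameter $f^*$, and the expectation $E_*$. Then $E_*|z_{lj}|=\sqrt T|\theta_{lj}|$. The variance and the mean absolute deviation of $z_{lj}$ are at most $2\min(1,\sqrt T|\theta_{lj}|)$.

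Put $J=\lceil T^{1/(2\beta+1)}\rceil$, so that $\sqrt T\le J^{\beta+1/2}$. By Cauchy–Schwarz and $\beta>1/2$,
$$\sum_{j>J}\sqrt T|\theta_{lj}|\big(1+\log(j/J)\big)\le CJ,\qquad\text{hence}\qquad\sum_j\min(1,\sqrt T|\theta_{lj}|)\le CJ.\tag{14}$$
In particular, almost surely only finitely many $z_{lj}$ are nonzero.

*Penalty.* We have
$$\sum_{j\le J}\log(1+\sqrt T|\theta_{lj}|)\le\sum_{j\le J}\big(\beta\log(J/j)+\sqrt J\,j^\beta|\theta_{lj}|\big)\le(\beta+L)J.$$
With (14) and Jensen's inequality, this gives $E_*\kappa(z_l)\le CJ$. Thus $E_*\operatorname{pen}(f^*)\le Cs(J+\log(eK/s))$.

*Divergence.* The rounding errors are independent and centred. So, for every path of $N$,
$$E_*\big(Y_t(f^*)-Y_t(f^0)\big)^2\le\frac1T+\frac{CJ}T\sum_{l\in S(h^0)}N^l[t-1,t)^2.$$
By (11) and Lemma 5, $E_*\mathcal K(f^*)\le CsJ$.

*Membership of $\mathcal A$.* By (14), $E_*\|h^*-h^0\|_1\le Cs\sqrt{J/T}\le Cc_0$. Also
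$$\|h^*_l-h^0_l\|_\infty\le\sqrt{2/T}\sum_j|z_{lj}-\sqrt T\theta_{lj}|.$$
The right side has mean at most $CJ/\sqrt T$ and variance at most $CJ/T$. A small $c_0$ forces $T$ to be large, so the mean is below $1/2$. By Chebyshev's inequality, all these sup norms are at most $1$ with probability at least $1-CsJ/T$. Hence $f^*\in\mathcal A$ with probability at least $1/2$.

Conditioning on this event at most doubles the expectation of the nonnegative variable $\mathcal K(f^*)+\operatorname{pen}(f^*)$. Some realisation therefore satisfies (13). ∎

## 7. Graph recovery

**Proof of Theorem 2(a).** Fix $k$ and a small $\delta>0$ with $\delta\le\tau/2$ and $(s+1)\delta\le1$. The ball $\mathcal S$ is totally bounded in sup norm. So there is a finite set $\mathcal N$ such that each $h\in\mathcal S$ satisfies $h\le h'\le h+\delta$ for some $h'\in\mathcal N$.

Call $f\in\mathcal A$ a *candidate* if $\nu\in\delta\mathbb Z$ and each nonzero kernel lies in $\mathcal N$ and has $L_1$ norm at least $\tau/2$. Estimate the parents of $k$ by the support of a candidate maximising $\mathcal L_T$.

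Some candidate $f^*\ge f^0$ has the correct support and satisfies $\|f^*-f^0\|_1\le(s+1)\delta$. By (12), $\mathcal L(f^*)\ge-CT(s+1)\delta$ on $\Omega$.

A candidate $f$ whose support is wrong in $j\ge1$ places has $d(f)^2\ge j\tau^2/(4\Delta)$. There are at most $K_0K^j$ such candidates, where $K_0$ does not depend on $K$ or $T$. Choose $\delta$ to be a small multiple of $\tau^2/(s\Delta)$. Theorem 8 and Markov's inequality then give
$$P\big(\Omega,\ \mathcal L(f)\ge\mathcal L(f^*)\big)\le e^{-cTj\tau^2/\Delta}\le K^{-5j},$$
once $T\ge C\Delta\tau^{-2}\log K$. For $K\ge K_0$, summing over $f$ and $k$ gives at most $2K^{-2}$. Finally $P(\Omega^c)\le K^{-2}$, since we may assume $\tau\le B$. ∎

**Proof of Theorem 3.** In this proof constants may also depend on $s$ and $\tau$. Put $\delta=\tau/(9B)$. By equicontinuity of $\mathcal S$, we can partition $[0,1]$ into boundedly many equal intervals on whose closures every function $x\mapsto\phi_k(\nu_k+h_{lk}(x))$ oscillates by at most $\delta$.

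Let $|S|\le2s$, let $l$ be a node, and let $I$ be one of these intervals. Let $\mathcal T(S,l,I)$ be the set of $t\in[2,T]$ such that the only spike of $S\cup\{l\}$ in $[t-1,t)$ is one spike of $l$, with lag in $I$. For $I=\emptyset$, require instead that there be no spike. These sets are predictable. Define the empirical rate
$$r_k(S,l,I)=N^k(\mathcal T)/|\mathcal T|,$$
with value $0$ if $|\mathcal T|=0$.

Lemma 7 and (6) give $P(\Omega,\ |\mathcal T|<c'T)\le e^{-c'T}$. If $S$ contains all parents of $k$, then $\lambda^k$ is bounded on $\mathcal T$. Using (2) with $p_k=e^{\pm\theta1_{\mathcal T}}$ and $\theta$ small gives
$$P\Big(\Big|N^k(\mathcal T)-\int_{\mathcal T}\lambda^k\,dt\Big|>\delta c'T\Big)\le2e^{-c''T}.$$
There are at most $CK^{2s+2}$ choices of $(k,S,l,I)$. So for $T\ge C\log K$, the following holds with probability at least $1-2K^{-2}$. Whenever $S$ contains the parents of $k$, $r_k(S,l,I)$ is within $2\delta$ of $\phi_k(\nu_k+h_{lk}(x))$ for all $x\in\bar I$, and $r_k(S,l,\emptyset)$ is within $2\delta$ of $\phi_k(\nu_k)$.

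In the spirit of the neighbourhood tests of [3], put
$$\hat r_k(l,I)=\min_{|S|\le s}\ \max_{|S'|\le s}\ r_k(S\cup S',l,I).$$
This has the same accuracy $2\delta$. For the upper bound take $S$ to be the parent set, and for the lower bound take $S'$ to be the parent set.

Declare $l\to k$ when $\max_I|\hat r_k(l,I)-\hat r_k(l,\emptyset)|>4\delta$. For a non-edge this maximum is at most $4\delta$. For an edge, Case III makes it at least $\tau/B-4\delta=5\delta$. ∎

## 8. Lower bounds

We use Fano's inequality in the following form. If $M\ge4$ laws each have divergence at most $\frac14\log M$ from a common reference law, every test among them has maximal error at least $1/4$.

In our stationary examples, the node being changed has no children. Given the other nodes it is an inhomogeneous Poisson process. If its intensity is $\lambda$ under one law and $\lambda'$ under the reference, the divergence is at most
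$$(T+1)\,E\big[(\lambda_0-\lambda_0')^2/\lambda_0'\big].\tag{15}$$

**Proof of Theorem 1(d).** The nodes $l\ne k$ are independent Poisson processes of rates $\mu_l=\phi_l(\nu^\circ)$. Given kernels $h$, choose $\nu_k=\nu^\circ-\sum_l\mu_l\int h_l$. Then $Y_t-\nu^\circ$ is centred, with variance $\sum_l\mu_l\|h_l\|_2^2$. By (15), the divergence from the empty network is at most $CT\|h\|_2^2$. Below, $a>0$ is a small constant.

*Smoothness term.* Take a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$, and $J=\lceil T^{1/(2\beta+1)}\rceil$. On $s$ fixed parents put
$$h_l(x)=aJ^{-\beta}\sum_{j=0}^{J-1}\sigma_{lj}\,\chi(Jx-j),\qquad\sigma\in\{0,1\}^{sJ}.$$
By Parseval, the cosine coefficients of $h_l$ satisfy $\sum_jj^{2m}\theta_j^2\le C_ma^2J^{2m-2\beta}$ for every integer $m\ge0$. Hölder's inequality then gives $h_l\in\mathcal S$.

The Varshamov–Gilbert bound gives at least $2^{sJ/8}$ words $\sigma$ at mutual Hamming distance at least $sJ/8$. The corresponding kernel vectors are $casJ^{-\beta}$ apart in $\|\cdot\|_1$. Their divergences from the empty network are at most $Ca^2sJ$. Fano's inequality gives $L_1$ risk at least $csT^{-\beta/(2\beta+1)}$.

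*Dimension term.* We may assume that $K/s$ exceeds a large constant, since otherwise the smoothness term dominates. By [10, Lemma 4.10], there are at least $\exp(cs\log(eK/s))$ sets of $s$ nodes other than $k$, with pairwise symmetric differences at least $s/2$.

On such a set put the constant kernel $a\sqrt{\log(eK/s)/T}$. The divergences are at most $Ca^2s\log(eK/s)$. Fano's inequality gives $L_1$ risk at least $cs\sqrt{\log(eK/s)/T}$.

In both families $|\nu_k-\nu^\circ|+\sum_l\|h_l\|_\infty\le Cs\varepsilon\le\eta$. Any two members of a family satisfy $\|h-h'\|_2\ge\|h-h'\|_1/\sqrt{2s}$, which gives the $L_2$ bound. ∎

**Proof of Theorem 1(e).** Give all nodes baseline $1$, and let only $k$ have parents. Give $s-1$ other nodes the constant kernel $-4/(s-1)$ towards $k$. Give one further node either the kernel $0$ or the constant kernel $-1/2$. Both networks satisfy Case III.

In both, $\lambda^k_t\le1$. Moreover $\lambda^k_t>0$ requires a Poisson variable of mean $s-1$ to be below $(s-1)/4$, which has probability at most $e^{-cs}$. So node $k$ never fires during the observation with probability at least $1-(T+1)e^{-cs}$.

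The two laws are therefore within $2(T+1)e^{-cs}$ in total variation, while their kernels are $1/2$ apart. The two-point bound finishes the proof. ∎

**Proof of Theorem 2(b).** In Case II, use the networks from the proof of Theorem 1(d) with a single constant kernel $\tau$. There are $K-1$ choices of parent, each with divergence at most $CT\tau^2$. Apply Fano's inequality.

In Case I, put $n=s-1$. Fix a small nonzero $\chi\in C_c^\infty(0,1/2)$ with $\chi\ge0$, and let $a=\tau/\|\chi\|_1^2$. Form $\lfloor K/(s+1)\rfloor$ independent blocks, leaving any remaining nodes isolated. Each block consists of:

- a hub $N^0$, Poisson of rate $1$;
- $n$ children, with intensities $\lambda^m=1+\chi\star N^0$;
- a target, with intensity $1+(a+a/n)\sum_{m=1}^n\chi\star N^m$.

This is the reference network. Alternative $i$ changes the target intensity in block $i$ to
$$1+a\|\chi\|_1+a(\chi*\chi)\star N^0+a\sum_{m=1}^n\chi\star N^m.$$
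This adds an edge of strength $\tau$ from the hub. When $\chi$ and $s\tau$ are small, all these networks belong to the class.

The difference between the two target intensities is exactly
$$\frac an\sum_{m=1}^n\int\chi(t-u)\,(dN^m_u-\lambda^m_u\,du).$$
The martingales are orthogonal, so its second moment is at most $Ca^2/n$. By (15), each alternative has divergence at most $CT\tau^2/s$ from the reference. The alternatives have distinct graphs, and there are at least $\sqrt K$ of them for $K\ge K_0$. Fano's inequality completes the proof. ∎

## 9. Scope

As in [14, 15], the kernels have bounded support, so the exponential kernels of [9] are not formally covered. Kernel estimation assumes known links. The sharp $L_1$ bound uses an upper bound on $s$ of the correct order. For ReLU, the optimal procedure adds Poisson noise to the response, and we do not decide whether the unmodified posterior is optimal. The graph estimators examine $K^{O(s)}$ candidates, which is polynomial only for bounded $s$.
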